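\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Utor}{\U_q(sl_{n+1}^{tor})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Extremal loop weight modules and minuscule sets]{Extremal loop weight modules and minuscule sets of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mansuy's theorem that, for $n=2r+1$ and $\ell=1,r+1$ or $n$, the monomial crystal of the level $0$ fundamental weight $\varpi_\ell$ is the $q$--character of a thin representation of the quantum toroidal algebra $\Utor$. Each monomial of these crystals has at most one variable at each node of the Dynkin diagram, and this property alone makes the defining relations hold. The construction uses only the definitions of the algebra and of the crystal. It also shows that the representations are irreducible extremal loop weight modules, and it gives their finite-dimensional quotients at roots of unity.
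\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To each integral weight $\lambda$ of the quantum affine algebra $\U_q(\hat{sl}_{n+1})$, Kashiwara \cite{K94} attached an integrable module $V(\lambda)$ generated by an extremal vector. For the level $0$ fundamental weights $\varpi_\ell=\Lambda_\ell-\Lambda_0$ these modules are irreducible \cite{K02}, and they have no highest or lowest weight. Hernandez and Nakajima \cite{HN} realized their crystals as sets $\M_\ell$ of Laurent monomials.

The quantum toroidal algebra $\Utor$ of Ginzburg, Kapranov and Vasserot \cite{GKV} is the quantum affinization of $\U_q(\hat{sl}_{n+1})$. The eigenvalues of its Cartan subalgebra are recorded by monomials in the same variables \cite{FR}, so one may ask whether $\M_\ell$ is the $q$--character of a representation. Hernandez \cite{H} introduced extremal loop weight modules and answered the question for $n=3$, $\ell=1$. Mansuy \cite[Theorem 4.1]{M1} proved that the answer is positive when $n=2r+1$ and $\ell=1,r+1$ or $n$.

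We know of two proofs of this theorem. The original one starts from the description of $\M_\ell$ by tableaux in \cite{HN}. It develops promotion operators in order to decompose $\M_\ell$ with respect to each of the $n+1$ vertical quantum affine subalgebras, identifies the pieces with $q$--characters of fundamental modules, and glues these modules along extremal bases. The second one \cite{M2} starts from the case $\ell=1$, which is the vector representation given by explicit formulas in \cite{FJMM}. It finds the other modules as subquotients of tensor products of vector representations, on which the infinite sums in the Drinfeld coproduct have to be shown to make sense (see also \cite{M3}). More recently, Freitas and Mukhin \cite{FM} classified and constructed the irreducible thin locally finite modules of the two-parameter quantum toroidal algebra. They take the parameters generic, which excludes the algebra considered here.

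In this paper we prove Mansuy's theorem from the definitions (Theorem \ref{main}). The proof needs no tableaux, promotion operators or coproduct, no representation theory of quantum affine algebras, and not even the fact that $\M_\ell$ is the crystal of $V(\varpi_\ell)$.

The method has two steps. We call a set of monomials minuscule if it is stable under the Kashiwara operators and if each of its elements has at most one variable at each node, with exponent $\pm1$. First, the three crystals are minuscule (Proposition \ref{crystal}). For $\ell=1,n$ the crystal is a chain. For $\ell=r+1$ its elements are the closed paths with steps $\pm1$ over the cyclic Dynkin diagram, and the variables sit at the local extrema. Second, every minuscule set is a $q$--character (Proposition \ref{module}). The Serre relations vanish term by term for weight reasons, and the quadratic relation between adjacent nodes says only that the spectral parameter is multiplied by $q$ from one arrow of the crystal to the next.

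Several ingredients come from earlier work. The formulas for the action are Mansuy's \cite[Theorem 4.12]{M1}. He derives them once the module is constructed, while we take them as its definition. They are a simple case of the general form of the action described by Young \cite{Y}. Minuscule sets are a loop analogue of Green's minuscule systems, and the weight argument just mentioned is the one he uses for Chevalley generators \cite[Lemma 3.1]{G2} (see also \cite{G1}). Reading a monomial off the corners of a path is an idea we take from Mukhin and Young \cite{MY}; it is also central in \cite{FM}. Our contribution is to observe that, put together, these give the whole theorem, including the middle node.

Section 2 fixes the notation. Section 3 describes the crystals. In Section 4 we construct the modules, show that they are irreducible extremal loop weight modules (Theorem \ref{extremal}) and specialize them at roots of unity (Theorem \ref{unity}). Section 5, which is not needed for these results, recovers Mansuy's obstruction at the other nodes.

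\section{Background}

We follow the conventions of \cite{M1}. Throughout, $n=2r+1$ with $r\geq1$.

\subsection{Cartan matrix}

Let $I=\ZZ/(n+1)\ZZ=\{0,\dots,n\}$. The Cartan matrix of type $A_n^{(1)}$ has entries $C_{i,i}=2$, $C_{i,i\pm1}=-1$ and $C_{i,j}=0$ otherwise. Let $\Hlie$ be the $\QQ$-vector space with basis $h_0,\dots,h_n,d$, and define $\alpha_i,\Lambda_i\in\Hlie^*$ by
$$\alpha_i(h_j)=C_{j,i},\quad \alpha_i(d)=\delta_{0,i},\quad \Lambda_i(h_j)=\delta_{i,j},\quad \Lambda_i(d)=0.$$
The $\alpha_i$ are linearly independent. The weight lattice $P$ consists of the $\lambda\in\Hlie^*$ with all $\lambda(h_i)\in\ZZ$. The Weyl group $W$ is generated by the reflections $\sigma_i:\lambda\mapsto\lambda-\lambda(h_i)\alpha_i$. For $j\in I$, the subgroup $W_j$ generated by the $\sigma_i$ with $i\neq j$ is a Weyl group of type $A_n$, so it is finite.

\subsection{Quantum toroidal algebra $\Utor$}

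Fix $q\in\CC^*$, not a root of unity, together with a logarithm of $q$. Put $[s]_q=(q^s-q^{-s})/(q-q^{-1})$.

\begin{defi}\cite{GKV}
The $\CC$-algebra $\Utor$ is generated by $x^\pm_{i,s}$ $(i\in I$, $s\in\ZZ)$, $h_{i,s}$ $(i\in I$, $s\in\ZZ-\{0\})$ and $k_h$ $(h\in\Hlie)$, subject to
\begin{gather}
k_hk_{h'}=k_{h+h'},\quad k_0=1,\quad [k_h,h_{i,s}]=[h_{i,s},h_{j,t}]=0,\tag{R1}\\
k_hx^\pm_{j,t}k_{-h}=q^{\pm\alpha_j(h)}x^\pm_{j,t},\tag{R2}\\
[h_{i,s},x^\pm_{j,t}]=\pm\frac{[sC_{i,j}]_q}{s}\,x^\pm_{j,s+t},\tag{R3}\\
[x^+_{i,s},x^-_{j,t}]=\delta_{i,j}\frac{\phi^+_{i,s+t}-\phi^-_{i,s+t}}{q-q^{-1}},\tag{R4}\\
x^\pm_{i,s+1}x^\pm_{j,t}-q^{\pm C_{i,j}}x^\pm_{j,t}x^\pm_{i,s+1}
=q^{\pm C_{i,j}}x^\pm_{i,s}x^\pm_{j,t+1}-x^\pm_{j,t+1}x^\pm_{i,s},\tag{R5}\\
[x^\pm_{i,s},x^\pm_{j,t}]=0\quad\text{if }C_{i,j}=0,\tag{R6}
\end{gather}
and, if $C_{i,j}=-1$,
\begin{equation}
x^\pm_{i,s}x^\pm_{i,s'}x^\pm_{j,t}-[2]_q\,x^\pm_{i,s}x^\pm_{j,t}x^\pm_{i,s'}+x^\pm_{j,t}x^\pm_{i,s}x^\pm_{i,s'}+(s\leftrightarrow s')=0.\tag{R7}
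\end{equation}
The $\phi^\pm_{i,s}$ are the coefficients of
$$\phi_i^\pm(z)=\sum_{s\in\ZZ}\phi^\pm_{i,s}z^s=k_{\pm h_i}\exp\Big(\pm(q-q^{-1})\sum_{s\geq1}h_{i,\pm s}z^{\pm s}\Big).$$
\end{defi}

The horizontal subalgebra $\U_q^h$, generated by the $x^\pm_{i,0}$ and the $k_h$, is the image of $\U_q(\hat{sl}_{n+1})$. We write $\hat\U_i$ for the subalgebra generated by the $x^\pm_{i,s}$, the $h_{i,s}$ and the $k_h$ with $h\in\QQ h_i$. The vertical subalgebra $\U_q^{v,j}$ is generated by the $\hat\U_i$ with $i\neq j$.

\subsection{Monomials and $q$--characters}\label{monomials}

Let $A$ be the multiplicative group of Laurent monomials
$$m=e^{\omega(m)}\prod_{i\in I,\ l\in\ZZ}Y_{i,l}^{u_{i,l}(m)}\quad\text{with}\quad\omega(m)\in P,\quad \sum_l u_{i,l}(m)=\omega(m)(h_i).$$
It contains
$$A_{i,a}=e^{\alpha_i}\,Y_{i,a-1}Y_{i,a+1}Y_{i-1,a}^{-1}Y_{i+1,a}^{-1}\qquad(i\in I,\ a\in\ZZ).$$
The part of $m$ at the node $i$ is $\Xi_i(m)=\prod_lY_{i,l}^{u_{i,l}(m)}$.

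A vector $v$ of a $\Utor$-module has \emph{$\ell$-weight} $m$ if
\begin{equation}\label{cartan}
k_h\cdot v=q^{\omega(m)(h)}v,\qquad h_{i,s}\cdot v=\frac{[s]_q}{s}\Big(\sum_lu_{i,l}(m)q^{ls}\Big)v.
\end{equation}
Taking the exponential, we see that $\phi_i^\pm(z)$ then acts on $v$ by the expansion in powers of $z^{\pm1}$ of
\begin{equation}\label{rational}
\prod_l\left(q\,\frac{1-q^{l-1}z}{1-q^{l+1}z}\right)^{u_{i,l}(m)},
\end{equation}
which is the usual correspondence of \cite{FR}. Since the numbers $q^l$ are distinct and $[s]_q\neq0$, the eigenvalues \eqref{cartan} determine $m$.

The $q$--character of a module $V$ is $\chi_q(V)=\sum_m\dim(V_m)\,m$, where $V_m$ is the joint generalized eigenspace for the eigenvalues \eqref{cartan}. The module is \emph{thin} if the $k_h$ and $h_{i,s}$ are simultaneously diagonalizable with simple joint spectrum. Thus a module with a basis $(v_m)_{m\in\Sc}$, where $\Sc\subset A$ and $v_m$ has $\ell$-weight $m$, is thin and has $q$--character $\sum_{m\in\Sc}m$.

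\subsection{Extremal loop weight modules}

A module is \emph{integrable} if it is the sum of its weight spaces, with weights in $P$, and the $x^\pm_{i,0}$ act locally nilpotently. A vector $v$ of weight $\lambda$ in such a module is \emph{extremal} if there are vectors $(v_w)_{w\in W}$ with $v_{\mathrm{Id}}=v$ such that
\begin{equation}\label{extr}
x^\pm_{i,0}\cdot v_w=0\quad\text{and}\quad(x^\mp_{i,0})^{(c)}\cdot v_w=v_{\sigma_iw}\quad\text{whenever }c=\pm w(\lambda)(h_i)\geq0.
\end{equation}
Here $x^{(c)}=x^c/([1]_q\cdots[c]_q)$. Kashiwara's module $V(\lambda)$ is the universal $\U_q(\hat{sl}_{n+1})$-module generated by an extremal vector of weight $\lambda$ \cite{K94}.

\begin{defi}\cite{H}
An integrable $\Utor$-module $V$ is an extremal loop weight module if it is generated by an extremal $\ell$-weight vector and $\dim(\U_q^{v,j}\cdot v)<\infty$ for all $v\in V$ and $j\in I$.
\end{defi}

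\section{Study of the monomial crystals $\M_\ell$}

The first part of this section recalls the definition of $\M_\ell$ and introduces minuscule sets. The second part lists the elements of $\M_\ell$ for $\ell=1,r+1,n$.

\subsection{Monomial crystals and minuscule sets}

The Kashiwara operators on monomials are defined as follows \cite{K03,N}. Put
$$\varphi_i(m)=\max_{L\in\ZZ}\sum_{l\leq L}u_{i,l}(m),\qquad\varepsilon_i(m)=\max_{L\in\ZZ}\Big(-\sum_{l\geq L}u_{i,l}(m)\Big).$$
If $\varphi_i(m)>0$, then $\tilde f_i\cdot m=mA_{i,L+1}^{-1}$ for the least $L$ attaining the first maximum. If $\varepsilon_i(m)>0$, then $\tilde e_i\cdot m=mA_{i,L-1}$ for the greatest $L$ attaining the second. In the remaining cases the operators give $0$. For $1\leq\ell\leq n$, the crystal $\M_\ell$ is the set of monomials obtained by successive applications of these operators from
$$M_\ell=e^{\varpi_\ell}Y_{\ell,0}Y_{0,d_\ell}^{-1},\qquad\varpi_\ell=\Lambda_\ell-\Lambda_0,\quad d_\ell=\min(\ell,n+1-\ell).$$

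\begin{defi}
For $m,m'\in A$ we draw an arrow $m\xrightarrow{i,a}m'$, of colour $i$ and label $a$, if
$$m'=mA_{i,a}^{-1},\qquad\Xi_i(m)=Y_{i,a-1},\qquad\Xi_i(m')=Y_{i,a+1}^{-1}.$$
A subset $\Sc\subset A$ is minuscule if, whenever $m\in\Sc$ and $\Xi_i(m)\neq1$, an arrow of colour $i$ joins $m$, in one direction or the other, to an element of $\Sc$.
\end{defi}

This arrow is unique, since its direction and its label can be read from $\Xi_i(m)$. We regard a minuscule set as a graph.

\begin{lem}\label{basic}
Let $\Sc$ be minuscule, $m\in\Sc$ and $i\in I$.
\begin{enumerate}
\item[(i)] The integer $\omega(m)(h_i)$ is $1$ if $m$ is the source of an arrow of colour $i$, is $-1$ if $m$ is the target of one, and is $0$ otherwise. The reflection $\sigma_i$ exchanges the weights of the two ends of such an arrow.
\item[(ii)] If $\Sc$ is connected and contains $M_\ell$, then $\Sc=\M_\ell$.
\end{enumerate}
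\end{lem}

\begin{proof}
In the three cases $\Xi_i(m)$ is $Y_{i,a-1}$, $Y_{i,a+1}^{-1}$ and $1$, and the weight drops by $\alpha_i$ along the arrow. This gives (i). The pair $(\tilde e_i\cdot m,\tilde f_i\cdot m)$ is respectively $(0,mA_{i,a}^{-1})$, $(mA_{i,a},0)$ and $(0,0)$. So the Kashiwara operators are exactly the moves along the arrows of $\Sc$, which gives (ii).
\end{proof}

\subsection{Description of $\M_\ell$ for $\ell=1,r+1,n$}

\begin{prop}\label{crystal}
For $\ell=1,r+1$ or $n$, the set $\M_\ell$ is minuscule and connected, and its elements have distinct weights.
\end{prop}

\begin{proof}
By Lemma \ref{basic}, it is enough to find a set with these properties that contains $M_\ell$.

\medskip\noindent\emph{The cases $\ell=1,n$.} Define $m_a$ for $a\in\ZZ$ by $m_0=M_1$ and $m_a=m_{a-1}A_{a,a}^{-1}$, the first index being read in $I$. By induction in both directions,
$$m_a=e^{\omega(m_a)}\,Y_{a+1,a}Y_{a,a+1}^{-1}.$$
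The arrows $m_{a-1}\xrightarrow{a,a}m_a\xrightarrow{a+1,a+1}m_{a+1}$ account for the two variables of $m_a$. So the $m_a$ form a connected minuscule set. Their weights are distinct because each step subtracts a simple root. For $\ell=n$, replace each node $i$ by $-i$.

\medskip\noindent\emph{The case $\ell=r+1$.} Call \emph{path} a family of integers $y=(y_i)_{i\in I}$ with $y_\ell$ even and $|y_{i+1}-y_i|=1$ for all $i\in I$. Since $n+1=2\ell$, the formula $y^0_i=|i-\ell|$ $(0\leq i\leq n)$ defines a path. Every path satisfies $y_i\equiv y_i^0 \pmod 2$. The number
$$c_i(y)=\tfrac12(y_{i-1}+y_{i+1})-y_i$$
is $1$ at a local minimum of $y$, is $-1$ at a local maximum, and is $0$ elsewhere. Put
$$m_y=e^{\omega_y}\prod_{i\in I}Y_{i,y_i}^{c_i(y)},\qquad\omega_y=\varpi_\ell-\sum_{i\in I}\frac{y_i-y_i^0}{2}\,\alpha_i.$$
We have $c_i(y^0)=\varpi_\ell(h_i)$, hence $\omega_y(h_i)=c_i(y)$ for all $y$. So $m_y\in A$ and $m_{y^0}=M_\ell$. The weight $\omega_y$ determines $y$, as the $\alpha_i$ are linearly independent.

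Suppose that $y$ has a local minimum at $i$, say $(y_{i-1},y_i,y_{i+1})=(a,a-1,a)$, and let $y'$ be the path obtained by raising $y_i$ to $a+1$. In passing from $m_y$ to $m_{y'}$, the factor $Y_{i,a-1}$ becomes $Y_{i,a+1}^{-1}$, the exponents of $Y_{i-1,a}$ and $Y_{i+1,a}$ increase by $1$, and the weight drops by $\alpha_i$. In other words
$$m_y\xrightarrow{i,a}m_{y'}.$$
Every local maximum of a path is obtained by raising a local minimum of another path. So the $m_y$ form a minuscule set.

To see that it is connected, suppose that $y_i>y^0_i$ for some $i$, and among such $i$ choose one with $y_i$ greatest. A neighbour $j$ of $i$ with $y_j=y_i+1$ would satisfy $y_j>y_i^0+1\geq y_j^0$, contrary to this choice. So $y$ has a local maximum at $i$, and lowering it decreases $\sum_j|y_j-y_j^0|$ by $2$. If $y_i<y_i^0$ for some $i$, we raise a local minimum in the same way. Hence every $m_y$ is connected to $m_{y^0}$.
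\end{proof}

\begin{ex}
Let $n=3$ and $\ell=2$. Up to adding an even constant there are six paths $(y_0,y_1,y_2,y_3)$. With the weights omitted, their monomials are
$$\begin{array}{ll@{\qquad}ll}
(2,1,0,1):&Y_{0,2}^{-1}Y_{2,0},&(2,1,2,1):&Y_{0,2}^{-1}Y_{1,1}Y_{2,2}^{-1}Y_{3,1},\\[2pt]
(2,3,2,1):&Y_{1,3}^{-1}Y_{3,1},&(2,1,2,3):&Y_{1,1}Y_{3,3}^{-1},\\[2pt]
(2,3,2,3):&Y_{0,2}Y_{1,3}^{-1}Y_{2,2}Y_{3,3}^{-1},&(2,3,4,3):&Y_{0,2}Y_{2,4}^{-1}.
\end{array}$$
\end{ex}

\section{Extremal fundamental loop weight modules for $\Utor$}

We construct the modules in the first part, establish their properties in the second, and let $q$ be a root of unity in the third.

\subsection{Construction of the modules}

The following is \cite[Theorem 4.1]{M1}.

\begin{thm}\label{main}
Let $n=2r+1$ and $\ell\in\{1,r+1,n\}$. Then $\Utor$ has a thin integrable representation $V_\ell$ with
$$\chi_q(V_\ell)=\sum_{m\in\M_\ell}m.$$
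\end{thm}

Let $\Sc$ be any minuscule set, and let $V(\Sc)$ be the vector space with basis $(v_m)_{m\in\Sc}$. Let $k_h$ and $h_{i,s}$ act on $v_m$ by \eqref{cartan}. For each arrow $m\xrightarrow{i,a}m'$ of $\Sc$ put
\begin{equation}\label{action}
x^-_{i,s}\cdot v_m=q^{as}\,v_{m'},\qquad x^+_{i,s}\cdot v_{m'}=q^{as}\,v_m,
\end{equation}
and let $x^\pm_{i,s}$ send a basis vector to $0$ in all other cases.

\begin{prop}\label{module}
These operators make $V(\Sc)$ an integrable $\Utor$-module.
\end{prop}

\begin{proof}
\emph{Step 1: relations {\rm(R1)--(R3)}.} The operators $k_h$ and $h_{i,s}$ are diagonal and $x^\pm_{j,t}$ shifts weights by $\pm\alpha_j$, which gives (R1) and (R2). The eigenvalue of $h_{i,s}$ in \eqref{cartan} is a group homomorphism from $A$ to $(\CC,+)$. Since $[s]_q(q^s+q^{-s})=[2s]_q$, its value on $A_{j,a}$ is $q^{as}[sC_{i,j}]_q/s$. With \eqref{action}, this gives (R3).

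\medskip\noindent\emph{Step 2: relation {\rm(R4)} for $i=j$.} Write $\Xi_i(m)=Y_{i,a-c}^{\,c}$ with $c\in\{0,\pm1\}$, where $a$ is arbitrary if $c=0$. By \eqref{action},
$$[x^+_{i,s},x^-_{i,t}]\cdot v_m=c\,q^{a(s+t)}v_m.$$
The rational function \eqref{rational} is
$$q^{-c}+\frac{c\,(q-q^{-1})}{1-q^az}.$$
Its expansion in $z$ minus its expansion in $z^{-1}$ is $c\,(q-q^{-1})\sum_{s\in\ZZ}q^{as}z^s$. So the two sides of (R4) agree.

\medskip\noindent\emph{Step 3: distant nodes.} The operator $x^\pm_{i,s}$ sends $v_m$ to $0$ or to $q^{as}v_{mA_{i,a}^{\pm1}}$, and both the alternative and the value of $a$ depend only on $\Xi_i(m)$. If $C_{i,j}=0$, then $\Xi_i(A_{j,b})=\Xi_j(A_{i,a})=1$. Hence each of $x^+_{i,s},x^-_{i,s}$ commutes with each of $x^+_{j,t},x^-_{j,t}$. This gives (R6), and also (R4) and (R5) for $C_{i,j}=0$.

\medskip\noindent\emph{Step 4: relations whose terms all vanish.} The integers $\omega(m)(h_i)$ lie in $\{0,\pm1\}$, so a product of generators that shifts them by $\pm3$ or $\pm4$ acts as zero. The shift is $\pm4$ for $x^\pm_{i,s}x^\pm_{i,t}$. This gives (R5) for $i=j$, as well as integrability. If $C_{i,j}=-1$, the shift is $3$ for both terms of $[x^+_{i,s},x^-_{j,t}]$ and $\pm3$ for each term of (R7). This gives (R7), and (R4) for $C_{i,j}=-1$.

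\medskip\noindent\emph{Step 5: relation {\rm(R5)} for $C_{i,j}=-1$.} Consider two consecutive arrows
$$m\xrightarrow{i,a}m'\xrightarrow{j,b}m''$$
of $\Sc$ with adjacent colours. Then $\Xi_j(m)=\Xi_j(m'A_{i,a})=Y_{j,b-1}Y_{j,a}^{-1}$. As $\Sc$ is minuscule, this monomial of degree $0$ must be $1$. Therefore $b=a+1$.

A nonzero matrix coefficient of $x^\pm_{i,s}x^\pm_{j,t}$ comes from two consecutive arrows with adjacent colours, followed forwards for $x^-$ and backwards for $x^+$. So the label of the arrow of colour $i$ minus that of the arrow of colour $j$ is $\mp1$. By \eqref{action}, and by symmetry in $i$ and $j$,
$$x^\pm_{i,s+1}x^\pm_{j,t}=q^{\mp1}x^\pm_{i,s}x^\pm_{j,t+1},\qquad q^{\mp1}x^\pm_{j,t}x^\pm_{i,s+1}=x^\pm_{j,t+1}x^\pm_{i,s}.$$
The difference of these two identities is (R5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{crystal} and \ref{module}, $V_\ell=V(\M_\ell)$ is an integrable module with a basis $(v_m)_{m\in\M_\ell}$ in which $v_m$ has $\ell$-weight $m$. By Section \ref{monomials} it is thin and has the stated $q$--character.
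\end{proof}

\begin{rem}
Since the arrows are the Kashiwara operators, \eqref{action} agrees with the formulas of \cite[Theorem 4.12]{M1}. So $V_\ell$ is Mansuy's extremal fundamental loop weight module.
\end{rem}

\subsection{Study of the modules}

The next statement contains \cite[Theorem 4.7 and Proposition 4.10]{M1}.

\begin{thm}\label{extremal}
Let $\ell\in\{1,r+1,n\}$.
\begin{enumerate}
\item[(i)] The weights of $V_\ell$ are the elements of $W\varpi_\ell$, each with multiplicity one.
\item[(ii)] $V_\ell$ is irreducible over $\U_q^h$, and hence over $\Utor$.
\item[(iii)] $V_\ell$ is an extremal loop weight module, generated by the extremal vector $v_{M_\ell}$ of $\ell$-weight $M_\ell$.
\item[(iv)] As a $\U_q(\hat{sl}_{n+1})$-module, $V_\ell$ is isomorphic to $V(\varpi_\ell)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{basic}, the set of weights is stable under $W$. By Proposition \ref{crystal}, it is a single orbit and the multiplicities are one.

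(ii) A nonzero $\U_q^h$-submodule is the sum of its weight spaces, so by (i) it contains some $v_m$. The $x^\pm_{i,0}$ move the basis vectors along the arrows and $\M_\ell$ is connected, so it contains all of them.

(iii) Let $v_w$ be the basis vector of weight $w(\varpi_\ell)$. If $w(\varpi_\ell)(h_i)=0$, then both $x^+_{i,0}$ and $x^-_{i,0}$ kill $v_w$, and $v_{\sigma_iw}=v_w$. If $w(\varpi_\ell)(h_i)=\pm1$, then $x^\pm_{i,0}\cdot v_w=0$ and $x^\mp_{i,0}\cdot v_w=v_{\sigma_iw}$. This is \eqref{extr}, so $v_{M_\ell}$ is extremal. It generates $V_\ell$ by (ii). Finally, $\U_q^{v,j}\cdot v_m$ lies in the span of the basis vectors with weight in the finite set $W_j\,\omega(m)$.

(iv) By (ii) and (iii), $V_\ell$ is a nonzero quotient of $V(\varpi_\ell)$. Kashiwara proved that $V(\varpi_\ell)$ is an irreducible $\U_q(\hat{sl}_{n+1})$-module \cite{K02}.
\end{proof}

\subsection{Finite-dimensional representations at roots of unity}

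Put $p=n+1$ if $\ell=1,n$ and $p=2$ if $\ell=r+1$. Let $L$ be an integer with $pL>2$, and let $\epsilon$ be a primitive $pL$-th root of unity. The algebra $\U_\epsilon(sl_{n+1}^{tor})'$ is defined by (R1)--(R7) with $q=\epsilon$, keeping only the $k_h$ with $h\in\sum_i\QQ h_i$. We recover \cite[Theorem 4.18]{M1}.

\begin{thm}\label{unity}
The formulas \eqref{cartan} and \eqref{action} with $q=\epsilon$ define an irreducible $\U_\epsilon(sl_{n+1}^{tor})'$-module of dimension $L\binom{n+1}{\ell}$. Its basis is indexed by the distinct monomials obtained from $\M_\ell$ by dropping $e^{\omega(m)}$ and reducing the second indices modulo $pL$. Its $\epsilon$--character is the sum of these monomials.
\end{thm}

\begin{proof}
The verification of the relations in Proposition \ref{module} needs only $q^2\neq1$, so $V(\M_\ell)$ is a module for $q=\epsilon$. In the notation of Proposition \ref{crystal}, let $\tau$ be the permutation $m_a\mapsto m_{a+pL}$, respectively $m_y\mapsto m_{y+(pL,\dots,pL)}$, of $\M_\ell$. It adds $pL$ to the second index of every variable and to the label of every arrow. So it induces an automorphism of the $\U_\epsilon(sl_{n+1}^{tor})'$-module $V(\M_\ell)$, and the quotient by the image of $\tau-1$ has a basis indexed by the orbits of $\tau$.

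For $\ell=1,n$ there are $L(n+1)$ orbits. For $\ell=r+1$, an orbit is given by the positions of the $\ell$ ascending steps of $y$ and by the class of the even integer $y_\ell$ modulo $2L$. This gives the dimension.

If $\Xi_i(m)=Y_{i,l}^c$, then $k_{h_i}$ and $h_{i,1}$ act on $v_m$ by $\epsilon^c$ and $c\,\epsilon^l$. These eigenvalues determine $c$, and also $l$ modulo $pL$ if $c\neq0$; that is, they determine the reduced monomial. The reduced monomial in turn determines the orbit. For $m_a$ it gives $a$ modulo $pL$. For $m_y$ it gives the positions of the local minima and maxima, hence all the steps of $y$, and the height of a minimum modulo $2L$. So the joint spectrum on the quotient is simple, and a nonzero submodule contains a basis vector. By connectedness it contains all of them.
\end{proof}

\section{The other nodes}

In \cite{M1}, the crystal $\M_\ell$ is called \emph{closed} if, for all $m\in\M_\ell$ and $i\in I$, there is a finite subset of $\M_\ell\cap m\prod_aA_{i,a}^{\ZZ}$ containing $m$ whose image under $\Xi_i$, with suitable positive multiplicities, is the $q$--character of a $\hat\U_i$-module. The following criterion is \cite[Theorem 3.22]{M1}. There it comes before the construction. We have not used it, and we include a proof because it shows that Theorem \ref{main} covers all possible nodes.

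\begin{prop}
The crystal $\M_\ell$ is closed exactly when $\ell\in\{1,r+1,n\}$.
\end{prop}

\begin{proof}
For these three values, the modules $\hat\U_i\cdot v_m\subset V_\ell$, of dimension $1$ or $2$, provide the required subsets.

For the converse we quote two results: $\M_\ell$ is isomorphic to the crystal of $V(\varpi_\ell)$ \cite{HN}, and the weights of $V(\varpi_\ell)$ lie in the convex hull of $W\varpi_\ell$ \cite{K02}. The elements of $W\varpi_\ell$ have level $0$ and restrict to weights of the $sl_{n+1}$-module $\bigwedge^\ell\CC^{n+1}$. Hence $|\omega(m)(h_0)|\leq1$ for all $m\in\M_\ell$.

By the symmetry $i\mapsto-i$ we may assume $2\leq\ell\leq r$. With the weights omitted, induction on $j$ gives
$$\tilde f_j\cdots\tilde f_{\ell+1}\tilde f_\ell\cdot M_\ell=Y_{\ell-1,1}\,Y_{j,j-\ell+2}^{-1}\,Y_{j+1,j-\ell+1}\,Y_{0,\ell}^{-1}\qquad(\ell\leq j\leq n).$$
For $j=n$ this is a monomial $m$ with $\Xi_0(m)=Y_{0,n+1-\ell}Y_{0,\ell}^{-1}\neq1$. If $\M_\ell$ were closed, some finite-dimensional $\hat\U_0$-module with weights in $\{0,\pm1\}$ would contain a nonzero vector $v$ of $\ell$-weight $\Xi_0(m)$. This vector has weight $0$, so it is killed by all the $x^\pm_{0,s}$. By (R4), $\phi^+_{0,s}\cdot v=0$ for $s>0$. So the function \eqref{rational} for $i=0$ is constant, which contradicts $\Xi_0(m)\neq1$.
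\end{proof}

\end{document}
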